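\documentclass[letterpaper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[letterpaper]{geometry}

\DeclareMathOperator{\trdeg}{trdeg}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{On the Number of Isosceles Triangles in a Convex Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2010, Aggarwal conjectured that the vertices of a convex $n$-gon form at most $3n^2/4+O(n)$ isosceles triangles. The best upper bound to date, due to Nivasch, Pach, Pinchasi, and Zerbib, is about $0.9165n^2$. We prove the conjecture and show that the maximum is exactly $\binom{n-1}{2}+\lfloor (n-2)^2/4\rfloor$ for all large $n$. The main step is to show that only $o(n^2)$ circles are centered at one vertex and pass through three others. For this we use the diagonal property of distance matrices to find many copies of one bounded configuration, and we study the algebraic family that these copies sweep out.
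\end{abstract}

\section{Introduction}
\subsection{Background}

Throughout, a convex polygon $\mathcal P$ is identified with its set of vertices, no three of which are collinear, and $d(u,v)$ denotes Euclidean distance. Let $I(\mathcal P)$ be the number of isosceles triangles formed by vertices of $\mathcal P$. Let $Z(\mathcal P)$ be the same count with each triangle taken once for every choice of apex, so that an equilateral triangle contributes three. We write $I(n)$ and $Z(n)$ for the maxima over convex $n$-gons.

These quantities arose from a 1946 problem of Erd\H{o}s on the distances from a vertex of a convex polygon [8]. A perpendicular bisector contains at most two vertices, so $Z(n)\le n(n-1)$, as Szemer\'edi observed. In [5], Dumitrescu proved that $Z(n)\le 11n^2/12$. In [11], Nivasch, Pach, Pinchasi, and Zerbib lowered the constant to $10.981/11.981$ and asked for the value of $Z(n)$.

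In the other direction, $n-1$ equally spaced points on an arc shorter than a semicircle, together with the center of the arc, form
\[
g(n)=\binom{n-1}{2}+\left\lfloor \frac{(n-2)^2}{4}\right\rfloor=\frac{3n^2}{4}-O(n)
\]
isosceles triangles [1, 11]. Aggarwal conjectured in [1] that $I(n)\le 3n^2/4+O(n)$. Call a circle {\itshape central} if its center is a vertex. He proved his conjecture for polygons in which no two central circles with three or more vertices share a vertex.

Our starting point is Aggarwal's work on unit distances [2]. Its idea is to study the real {\itshape distance matrix} of a polygon, rather than a $0-1$ pattern of equalities, by means of two families of inequalities. The {\itshape diagonal property}, also used by Pach and Tardos [13], says that the diagonals of a convex quadrilateral are together longer than two opposite sides. The {\itshape obtuse angle property} compares distances by locating angles that cannot be acute. We will use the first to localize equal distances, and comparisons of the second kind to obtain an exact count.

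\subsection{Results}

Our first result proves Aggarwal's conjecture and, for large $n$, answers the question of Nivasch, Pach, Pinchasi, and Zerbib for convex polygons.

\begin{thm}
\label{main}
For all sufficiently large $n$,
\[
I(n)=g(n),\qquad Z(n)=g(n)+2\lfloor 2(n-1)/3\rfloor .
\]
A polygon attaining either maximum consists of $n-1$ points of a circle and its center.
\end{thm}

The proof uses compactness and gives no explicit threshold for $n$. It rests on the following two results, whose error terms depend only on $n$.

\begin{thm}
\label{two}
For any convex $n$-gon and any distinct circles $\Gamma_1$ and $\Gamma_2$, only $o(n^2)$ central circles pass through two distinct vertices $a\in\Gamma_1$ and $b\in\Gamma_2$.
\end{thm}

\begin{thm}
\label{three}
In any convex $n$-gon, only $o(n^2)$ central circles contain three or more vertices.
\end{thm}

Let us describe the method. By the diagonal property, the rows of the distance matrix belonging to $K$ consecutive vertices sort the columns in nearly the same order. Equal entries in these rows therefore fall into blocks of size $O(K)$. If there are many equal entries, then one pattern of equalities recurs in linearly many blocks, so its equations have a positive-dimensional variety of solutions. The complexity of this variety does not depend on $K$, and we reach a contradiction as $K$ grows. Passing to a generic point of an ultraproduct follows the treatment of the Elekes--Szab\'o theorem [7] by Hrushovski and by Bays and Breuillard [3], though we do not use that theorem.

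\section{Proofs of Theorems 1, 2, and 3}

\subsection{Preliminary Facts}

We begin with the form of the diagonal property that we need.

\begin{prop}
\label{diagonal}
For distinct vertices $a$ and $b$, the difference $d(v,a)-d(v,b)$ strictly increases as the vertex $v$ runs along either boundary path from $a$ to $b$.
\end{prop}

\begin{proof}
If $a,v,v',b$ occur in this order, then $d(a,v')+d(v,b)>d(a,v)+d(v',b)$. At the endpoints we use the triangle inequality.
\end{proof}

The next two facts follow from known incidence bounds.

\begin{prop}
\label{medium}
Let $\varepsilon>0$ be small and let $n$ be large. Then $O(1/\varepsilon)$ central circles contain more than $\varepsilon n$ vertices. Moreover, $\sum\binom{|\Gamma\cap\mathcal P|}{2}=O(\varepsilon n^2)$, where the sum is over the central circles $\Gamma$ with between $1/\varepsilon$ and $\varepsilon n$ vertices.
\end{prop}

\begin{proof}
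Two central circles meet at most twice, and two points lie on at most two central circles. By the theorem of Pach and Sharir [12], any $N$ such curves have $O(n^{2/3}N^{2/3}+n+N)$ incidences with $n$ points. Hence $O(n^2/j^3+n/j)$ of them contain at least $j$ vertices, once $j$ exceeds an absolute constant. Now sum over dyadic $j$.
\end{proof}

\begin{prop}
\label{rotations}
Let $\eta>0$ and let $n$ be large. Fewer than $\eta n$ vertices are centers of nontrivial rotations that carry at least $\eta n$ vertices to vertices.
\end{prop}

\begin{proof}
We follow an argument of Elekes [6]. Suppose that $G$ is a set of at least $\eta n$ such rotations with distinct centers, regarded as affine maps of $\mathbb C$. The sets $\mathcal P\cap f(\mathcal P)$ with $f\in G$ have size at least $\eta n$. By Cauchy--Schwarz, for at least $\eta^2|G|^2/2$ pairs $f,h\in G$, the map $f^{-1}h$ carries at least $\eta^2n/2$ vertices to vertices. The complex Szemer\'edi--Trotter theorem [15], applied to $\mathcal P\times\mathcal P$, shows that there are only $O_\eta(n)$ such maps. Thus $f^{-1}h=f'^{-1}h'$ has $\Omega_\eta(n^3)$ solutions in $G$.

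By [14, Theorem 2.1], the number of solutions is $O(M^{1/2}|G|^{5/2}+M|G|^2)$, where $M$ is the largest number of maps in $G$ whose coefficient pairs are collinear. So $\Omega_\eta(n)$ of the rotations either have the same angle or send one point $\zeta$ to one point $\zeta'$. In the first case, Cauchy--Schwarz gives a nontrivial translation $f^{-1}h$ carrying three vertices to vertices, which convexity forbids. In the second case, the centers lie on the bisector of $\zeta\zeta'$, or equal $\zeta$ if $\zeta=\zeta'$, so there are at most two of them.
\end{proof}

We will also use two classical theorems. By the theorem of de Franchis for curves of finite type [9], there are only finitely many nonconstant morphisms from a given smooth complex algebraic curve to a given one of negative Euler characteristic. By Bertini's theorem [10, Th\'eor\`eme 6.3], the preimage of the generic line under a dominant morphism from a geometrically irreducible variety to the plane is geometrically irreducible.

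\subsection{Proof of Theorem 1}

Here we assume Theorems \ref{two} and \ref{three}. A {\itshape triangle} will mean an isosceles triangle with a chosen apex. It {\itshape lies on} the central circle about its apex through its base points.

Suppose that $S=\{s_1,\ldots,s_m\}$ is the set of vertices on a circle centered at a vertex $o$, listed in order. Since $o$ is a vertex, $S$ spans an arc of angle less than $\pi$. Distances from $s_j$ therefore increase along $S$ in both directions. So $s_j$ is the apex of $\min(j-1,m-j)-\Delta_j$ triangles in $S$ for some $\Delta_j\ge0$, and their bases are the pairs of $S$ symmetric about $s_j$. Put $\Delta=\sum\Delta_j$, and let $e$ be the number of pairs in $S$ at angle $\pi/3$. Then
\begin{equation}
\label{arc}
I(S\cup\{o\})=g(m+1)-\Delta,\qquad Z(S\cup\{o\})=g(m+1)-\Delta+2e .
\end{equation}
The pairs counted by $e$ form paths with at most three vertices, so $e\le\lfloor 2m/3\rfloor$. Equal spacing by the angle $\pi/(3\lceil m/3\rceil)$ gives $\Delta=0$ and $e=\lfloor 2m/3\rfloor$. Thus it suffices to show that, for large $n$, a polygon $\mathcal P$ maximizing $I$ or $Z$ has the form $S\cup\{o\}$. Consider a sequence of such maximizers with $n\to\infty$. Each satisfies $Z(\mathcal P)\ge g(n)$.

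\medskip

We first show that one central circle contains $n-o(n)$ vertices. Let $\varepsilon$ tend to zero sufficiently slowly, and call a central circle {\itshape large} if it has more than $\varepsilon n$ vertices. By Theorem \ref{three} and Proposition \ref{medium}, all but $o(n^2)$ triangles lie on large circles or on circles with exactly two vertices. Let $N_2$ be the number of central circles of the latter kind, and let $m_1\ge m_2\ge\cdots$ be the sizes of the large circles. Then $\sum m_i\le n+o(n)$ and
\[
Z(\mathcal P)\le N_2+\tfrac12\sum m_i^2+o(n^2).
\]
Since $N_2\le n^2/2$, we get $m_1\ge n/2-o(n)$. Let $S$ be the vertex set of the largest circle, and write $m=m_1=(1-\beta)n$.

The next count is the one used in [1, Theorem 2]. The vertex $s_j$ has $t_j=\max(j-1,m-j)$ vertices at distinct distances from it, so it is the center of at most $\min(n/2,n-t_j)$ circles with two vertices. Summing gives $N_2\le n^2/2-(m-n/2)^2+o(n^2)$. Also $\sum_{i\ge2}m_i^2\le m_2\beta n+o(n^2)$, and therefore
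\[
Z(\mathcal P)/n^2\le \tfrac34-\tfrac12\beta(\beta-m_2/n)+o(1).
\]

Suppose that $\beta$ has a positive limit along a subsequence. Then $m_2=\beta n+o(n)$, so two circles contain all but $o(n)$ vertices. By Theorem \ref{two}, all but $o(n^2)$ triangles have both base points on the same one of these circles. At most $m_2^2$ have their base on the second circle. Among those with base in $S$, at most $m^2/2$ have apex $o$, at most $m^2/4$ have apex in $S$, and at most $m/2$ have any other given apex. Hence
\[
Z(\mathcal P)/n^2\le \tfrac34(1-\beta)^2+\tfrac12\beta(1-\beta)+\beta^2+o(1)=\tfrac34-\beta+\tfrac54\beta^2+o(1).
\]
This is impossible because $\beta\le 1/2+o(1)$. Thus the set $O=\mathcal P\setminus(S\cup\{o\})$ has size $h=o(n)$.

\medskip

Now suppose that $h\ge1$. A base has at most two apexes, and a circle with center other than $o$ meets $S$ at most twice. So $O(h^2)$ triangles have a vertex in $O$ and at most one vertex in $S$. It remains to count the triangles formed by some $z\in O$ and two points of $S$. Let $A(z)$ count those with apex $z$, and let $B(z)$ count the others. Call $a\in S$ a {\itshape partner} of $v\in S$ if $d(v,a)=d(v,z)$, so that $B(z)$ counts the pairs $(v,a)$. Trivially $A(z)\le m/2$ and $B(z)\le 2m$, so (\ref{arc}) gives $\Delta=o(n^2)$. We order the vertices other than $o$ along the boundary.

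Suppose first that $z$ is not between $s_1$ and $s_m$. The bisector of two points of $S$ runs from $o$ between them, so $A(z)=0$. The pairs $(v,a)$ form a bipartite graph on two copies of $S$, with degrees at most two. Consider a path $a',v,a,v'$ in this graph. Then $v$ is the midpoint of the arc $aa'$, and $z$ is the reflection of $a$ in the line $vv'$. If $v'\ne a'$, this line bisects an angle between $v'a$ and $v'a'$, so $z$, $v'$, and $a'$ are collinear, which is impossible. If $v'=a'$, then $z$ lies on the tangent to the circle at $a'$, which happens for at most two points $a'$. After deleting $O(1)$ edges, every component therefore has at most two edges. Hence $B(z)\le 4m/3+O(1)$.

Suppose next that $z$ is between $s_l$ and $s_{l+1}$. Then $A(z)\le\min(l,m-l)$. If $a\in S$ is between $v$ and $z$, then $\angle vaz\ge\angle s_1as_m>\pi/2$, so $a$ is not a partner of $v$. Thus a partner of $v$ is either {\itshape outward}, on the side of $v$ away from $z$, or {\itshape crossing}, beyond $z$. There is at most one of each kind.

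Let $v=s_j$ have a crossing partner, where $2\le l<j<m$, and put $b=s_l$. Let $\theta_0,\theta_1,\theta_2$ be the angles of the arcs $s_1b$, $bv$, and $vs_m$. Since $d(v,z)\ge d(v,b)$, we have $\angle zvb+2\angle zbv\ge\pi$. Convexity gives $\angle zvb<(\theta_1+\theta_2)/2$ and $\angle zbv<(\theta_0+\theta_1)/2$. As $\theta_0+\theta_1+\theta_2<\pi$, it follows that $\theta_2<\theta_1$. Consequently,
\begin{equation}
\label{straddle}
\text{no pair of $S$ symmetric about $v$ has a point before $z$.}
\end{equation}
In particular, $v$ has no outward partner. The same reasoning applies when $v$ precedes $z$. If $l=1$, at most two points $v$ have $s_1$ as a partner, and likewise for $s_m$ if $l=m-1$. Hence all but $O(1)$ points of $S$ have at most one partner, and $B(z)\le m+O(1)$.

If $\min(l,m-l)\le0.4m$, we obtain $A(z)+B(z)\le1.4m+O(1)$. Otherwise, consider the indices $j$ with $0.6m<j\le0.65m$. If $s_j$ has a crossing partner, then (\ref{straddle}) gives $\Delta_j\ge(m-j)-(j-l)\ge0.1m$. This happens for only $o(m)$ indices. If $s_j$ has an outward partner $a$ and no crossing partner, then $a$ is one of the $\Delta_j$ points after $s_j$ whose mirror image about $s_j$ is not in $S$. We charge this triangle to the pair $(s_j,a)$.

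A pair charged by $t$ points of $O$ produces $\binom t2\ge t-1$ triangles with base in $O$. So at most $\Delta+O(h^2)$ triangles are charged in total. The number of uncharged triangles at $z$ is at most $m/2+0.95m+o(m)$.

Altogether, at most $\Delta+1.46mh+O(h^2)$ triangles meet $O$. On the other hand, $g(n)-g(m+1)\ge(3m-1)h/2$. By (\ref{arc}) and $h=o(m)$, both $I(\mathcal P)$ and $Z(\mathcal P)$ fall below the values in Theorem \ref{main}. This contradicts maximality, so $h=0$. \qed

\subsection{Linkages}

A {\itshape system} of width $t\in\{2,3\}$ is a set of tuples $(v,a_1,\ldots,a_t)$ of vertices such that the $a_i$ are distinct and lie on a circle about $v$, with different tuples using different circles. Any two entries of a tuple occur together in at most two tuples. We extend the inner product $\langle\cdot,\cdot\rangle$ and the squared length $|\cdot|^2$ to $\mathbb C^2$ as polynomials.

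A {\itshape $(K,D)$-linkage} in a system consists of the following data:
\begin{itemize}
\item a set $V$ of at most $K$ vertices;
\item an irreducible complex affine variety $X$, whose degree and ambient dimension are at most $D$, with a set $T\subset X$ of {\itshape positions};
\item a set $F$ of at most $DK$ polynomial maps $X\to\mathbb C^2$ of degree at most two;
\item a set $H\subset V\times F^t$ of at least $K^2/2$ tuples.
\end{itemize}
We require the points $a(x)$, for $(a,x)\in F\times T$, to be distinct vertices. For each $(v,a_1,\ldots,a_t)\in H$, we require that the functions $|a_i-v|^2$ agree on all of $X$, and that $(v,a_1(x),\ldots,a_t(x))$ belong to the system for every $x\in T$.

\begin{lem}
\label{extract}
Given $\varepsilon>0$ and $d\ge1$, there is a $D$ such that, for every large $K$, the following holds for some $\eta>0$ and all large $n$. Every system with at least $\varepsilon n^2$ tuples has at least $\eta n$ $(K,D)$-linkages, with pairwise disjoint sets $V$ and with $|T|\ge\eta n$. If all the points $a_i$ of the system lie on a curve $\Gamma$ of degree at most $d$, then the maps may be taken to send $X$ into $\Gamma$.
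\end{lem}

\begin{proof}
Put $\lambda=\lceil8/\varepsilon\rceil$, and divide the boundary into $\lceil n/K\rceil$ {\itshape windows} of at most $K$ consecutive vertices. A pair $\{a,b\}$ is {\itshape active} in a window $V$ unless $d(v,a)-d(v,b)$ has a constant nonzero sign for $v\in V$. By Proposition \ref{diagonal}, each pair is active in at most two windows. Let $\deg_Va$ count the active pairs containing $a$, so that $\sum_{V,a}\deg_Va\le2n^2$. Discard each tuple whose center lies in $V$ and which has some $a_i$ with $\deg_Va_i>\lambda K$. This removes at most $2n^2/\lambda\le\varepsilon n^2/4$ tuples.

For each $V$, sort $\mathcal P$ by distance from the first vertex of $V$. For any $v\in V$, the number of predecessors of $a$ in this list differs by at most $\deg_Va$ from the number of vertices strictly closer to $v$ than $a$ is. (This is the easy half of an inequality of Diaconis and Graham [4].) So the points of a remaining tuple are within $2\lambda K$ places of each other.

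Cut the list into blocks of length at most $4\lambda K$, using the better of two partitions offset by $2\lambda K$. At least $3\varepsilon n^2/8$ tuples then have all their points $a_i$ in one block. There are at most $n^2/(3\lambda K^2)$ blocks over all windows, and each holds at most $4\lambda K^2$ tuples. Call a block {\itshape rich} if it holds at least $K^2$ tuples. The rich blocks hold at least $\varepsilon n^2/3$ tuples, so $\Omega_{\varepsilon,K}(n)$ windows have $\Omega_{\varepsilon,K}(n)$ rich blocks each.

Fix a rich block. The points lying in fewer than $K/(16\lambda)$ of its tuples account for at most $K^2/4$ tuples. Any other point $a$ shares tuples with at least $K/(32\lambda)$ distinct points, using distinct centers. Split these points into three groups of size at least $K/(100\lambda)$. Choose $s$ independent uniformly random {\itshape seeds} from the block, where $s=s(\lambda)$ is so large that each group is missed with probability at most $1/27$. For some choice of seeds, at least $K^2/2$ tuples have all three groups hit at each of their points. We retain these tuples.

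Each point $a$ of a retained tuple satisfies $|a-v_i|^2=|\sigma_i-v_i|^2$ for three seeds $\sigma_i$ and three distinct centers $v_i$. The centers are not collinear. Subtracting these equations expresses $a$ as a polynomial of degree at most two in the seeds, with coefficients depending only on the $v_i$.

Label the points of each block in order. The {\itshape type} of a rich block records, in terms of labels, the retained tuples and the centers and seeds chosen for each point. The number of types is bounded in terms of $\varepsilon$ and $K$. So each of the windows above has $\Omega_{\varepsilon,K}(n)$ blocks of one type, and these share a set $F$ of polynomial maps and a set $H$ of tuples.

The seeds of each such block give a point of $\mathbb C^{2s}$ satisfying the equal-distance equations of $H$ and, if $\Gamma$ is given, the equations $a(x)\in\Gamma$. These equations have degree at most $\max(4,2d)$. By B\'ezout's inequality, the number and the degrees of the irreducible components of their zero set are bounded in terms of $s$ and $d$ alone. Take $X$ to be a component containing the most seed points, and let $T$ be the set of those points.
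\end{proof}

Now take a sequence of $(K,D)$-linkages with $D$ fixed, $K\to\infty$, and $|T|\ge3$, and form their ultraproduct. The ultrapower $k$ of $\mathbb C$ is an algebraically closed field with a conjugation, and it is abstractly isomorphic to $\mathbb C$. We obtain an irreducible variety $X$ over $k$ with three positions $x_1,x_2,x_3$. When convenient, we may first replace $X$ by an irreducible curve in $X$ through these positions.

The tuples of $H$ are points of a finite-dimensional vector space over $k$, in which maps that agree on $X$ are identified. Let $\mu$ be the finitely additive measure on $H$ given by the ultralimit of counting measure divided by $K^2$. Choose a minimal Zariski closed set $Y$ with $\mu(H\cap Y)>0$, and discard the tuples outside $Y$. Then $Y$ is irreducible. A closed condition over $k$ holds at its generic point if and only if it holds for a set of tuples of positive measure, and in that case it holds for every tuple.

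Let $L$ be an algebraic closure of $k(Y)$. We write the generic point as $(v,a,b,c)$, omitting $c$ when $t=2$, and call it the {\itshape generic tuple}. Thus $v\in L^2$, while $a,b,c$ are maps on $X$ with coefficients in $L$. These coefficients generate subfields $k(a),k(b),k(c)$.

\begin{lem}
\label{generic}
The fields $k(v),k(a),k(b),k(c)$ are transcendental and pairwise algebraically independent over $k$. The point $v$ lies on no line defined over $k$. None of $a,b,c$ maps $X$ into a line, and if $t=3$ they are not identically collinear.
\end{lem}

\begin{proof}
Each entry of a tuple takes at most $DK$ values, and two entries determine at most two tuples. So each value of an entry has measure zero, which gives transcendence. A line contains at most two vertices, which gives the claim about $v$. The last two claims follow by evaluating at $x_1,x_2,x_3$.

Let $y$ and $z$ be two entries, and suppose that a polynomial $f$ over $k$ vanishes at the generic pair $(y,z)$ but not on the product of their loci. Put $\theta=\mu(H\cap Y)$. The tuples for which $f(y,\cdot)$ vanishes on the whole locus of $z$ have measure zero. Those whose $z$-entry occurs in fewer than $\theta K/(4D)$ tuples have measure at most $\theta/4$. Among the remaining tuples, some value $y_0$ occurs with at least $\theta K/(4D)$ different $z$-entries. The condition $f(y_0,z)=0$ then holds with measure at least $(\theta/4D)^2$, although it fails at the generic point. This is a contradiction.
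\end{proof}

We use coordinates $(u,w)$ in which a real point is a complex number paired with its conjugate. Write $v=(p,q)$ and $a=(u_a,w_a)$, and similarly for $b$ and $c$. The common squared radius is
\begin{equation}
\label{radius}
r=(u_a-p)(w_a-q)=(u_b-p)(w_b-q)=(u_c-p)(w_c-q).
\end{equation}
By Lemma \ref{generic}, the elements $1,p,q$ are linearly independent over each of $k(a),k(b),k(c)$. A {\itshape derivation} will mean a $k$-derivation of $L$, acting on functions on $X$ through their coefficients. By independence, derivations may be prescribed separately on any two of the four fields.

\subsection{Proof of Theorem 2}

In this subsection $X$ is a curve, and all the maps send $X$ into a curve $\Gamma$ defined over $k$. Let $\Sigma$ be the finite set of places of $X$ at infinity, and let $R$ be the ring of functions on $X$ with no poles outside $\Sigma$.

The image of $a$ is dense in a component $\Gamma_a$ of $\Gamma$, which is not a line. The tuples of $H$ give infinitely many nonconstant maps $X\to\Gamma_a$. By the theorem of de Franchis, the normalization of $\Gamma_a$ is the affine line or the affine line with one point removed. So $a=(U(f),W(f))$, where $(U,W)$ is a birational parametrization of $\Gamma_a$ by polynomials or Laurent polynomials over $k$, and $f\in R\otimes L$. In the Laurent case $f$ has its divisor supported on $\Sigma$, so it is an element of $L$ times a unit of $R$.

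The curve $\Gamma_a$ contains infinitely many real points, namely the values at $x_1$ of the maps just mentioned. It is therefore invariant under conjugation, which exchanges $u$ and $w$ and permutes the places at infinity. This leaves three possibilities for $a$:
\begin{itemize}
\item {\itshape polynomial}: $U$ and $W$ are polynomials of the same degree $e\ge2$;
\item {\itshape two-sided}: each of $U$ and $W$ has poles at both $0$ and $\infty$;
\item {\itshape circular}: one of $U(\tau)$ and $W(\tau)$ is a polynomial in $\tau$, and the other is a polynomial of the same degree in $1/\tau$.
\end{itemize}
The same classification applies to $b$ and $c$.

\begin{lem}
\label{laurent}
At most one map of the generic tuple is not circular. If $b$ and $c$ are two circular maps in it, then $b=B(\beta y)$ and $c=C(\gamma y)$ for some nonconstant unit $y\in R$. Here $B$ and $C$ are circular pairs of Laurent polynomials over $k$ of a common degree $N$. The elements $\beta$ and $\gamma$ are transcendental over $k$ and algebraic over $k(b)$ and $k(c)$, respectively.
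\end{lem}

\begin{proof}
Since $p,q\notin k(a)$, the pole order of $r$ at any place is the sum of the pole orders of $u_a$ and $w_a$. The same holds for the other maps. Suppose that neither $a$ nor $b$ is circular, and that $a$ is two-sided if either of them is. Put $\Phi=(U-p)(W-q)$, so that $r=\Phi(f)$. Take a derivation with $\delta b=0$ and $\delta f\ne0$. Applying it to (\ref{radius}) gives
\[
\Phi'(f)\,\delta f=(w_a-w_b)\,\delta p+(u_a-u_b)\,\delta q .
\]
Consider a pole of $r$, of order $\nu$. All four coordinate functions have poles there, so the right side has pole order less than $\nu$.

If $a$ is two-sided, then $\delta f/f$ is a nonzero element of $L$. The left side then has pole order $\nu$, a contradiction. If both maps are polynomial, the right side has pole order at most $\nu/2$, while $\Phi'(f)$ has pole order $\nu-\nu/(2e)>\nu/2$. So $\delta f$ vanishes at every pole of $f$. It has no other poles, and hence $\delta f=0$, again a contradiction.

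Now let $b$ and $c$ be circular with parameters $f_b$ and $f_c$, so that $r=\Phi_b(f_b)=\Phi_c(f_c)$. Take a derivation with $\delta v=0$ and $\delta f_b\neq0$. Then $\delta f_b=\kappa f_b$ and $\delta f_c=\kappa'f_c$, where $\kappa,\kappa'\in L$ and $\kappa\ne0$. Comparing $\delta r$ with the differential $dr$ along $X$ gives $\kappa\,df_c/f_c=\kappa'\,df_b/f_b$. Taking residues shows that the divisors of $f_b$ and $f_c$ are proportional. They thus generate a cyclic group, whose generator is the divisor of a unit $y\in R$. So $f_b=(\beta y)^i$ and $f_c=(\gamma y)^j$ for nonzero integers $i$ and $j$, which we absorb into the parametrizations. Both degrees equal the degree of $r$ in $y$. The assertions on $\beta$ and $\gamma$ follow from Lemma \ref{generic}.
\end{proof}

Suppose that Theorem \ref{two} fails. We discard the $O(n)$ central circles through points of $\Gamma_1\cap\Gamma_2$ and apply Lemma \ref{extract} with $t=2$ and $\Gamma=\Gamma_1\cup\Gamma_2$. The two maps of the resulting generic tuple have images in two distinct circles, so both are circular. By Lemma \ref{laurent}, $r$ is a Laurent polynomial in $y$. Computing it from a circle with center $(u_0,w_0)$ and radius $\rho$ gives the constant term
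\[
pq-qu_0-pw_0+u_0w_0+\rho^2 .
\]
Since $1,p,q$ are linearly independent over $k$, the two circles have the same center and the same radius. This is a contradiction. \qed

\subsection{Proof of Theorem 3}

We first treat vertices on a curve of bounded degree.

\begin{lem}
\label{curve}
Fix $d$. For any convex $n$-gon and any curve $\Gamma\subset\mathbb C^2$ of degree at most $d$, only $o(n^2)$ central circles contain three vertices lying on $\Gamma$.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{extract} gives a generic tuple of width three in the setting of Section 2.4. We may assume that $b$ and $c$ are as in Lemma \ref{laurent}. Then
\[
r-pq=u_aw_a-qu_a-pw_a
\]
lies in $L[y,y^{-1}]$. Apply any $k$-linear functional on $R$ that vanishes on $k[y,y^{-1}]$. The independence of $1,p,q$ over $k(a)$ shows that it annihilates $u_a$ and $w_a$. So these are Laurent polynomials in $y$ over $k(a)$.

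Comparing constant terms in (\ref{radius}), by the same independence, shows that $u_a,u_b,u_c$ have a common constant term in $k$, and so do $w_a,w_b,w_c$. After a translation, these terms are zero.

Let $r_j$ be the coefficient of $y^j$ in $r$. Compute the top coefficient $r_N$ from a map $z\in\{a,b,c\}$. The result is $r_N=t_ze_z$, where $t_z=q$ if only $u_z$ has a pole at $y=\infty$, $t_z=p$ if only $w_z$ does, and $t_z=1$ if both do. Here $e_a\in k(a)^\times$, $e_b\in k^\times\beta^N$, and $e_c\in k^\times\gamma^N$. By Lemma \ref{generic}, $e_a,e_b,e_c$ are distinct, and hence so are $t_a,t_b,t_c$. Since $b$ and $c$ are circular, we get $t_a=1$. The same argument applies at $y=0$, so $r_N$ and $r_{-N}$ both lie in $k(a)$.

Exchanging $b$ and $c$ if necessary, assume that $u_b$ is a polynomial in $y$. Computing $r_{N}$ and $r_{-N}$ from $b$ gives $q\in k(a)\beta^{-N}$ and $p\in k(a)\beta^{N}$. Let $j$ be the top exponent of $u_a$. Since $t_a=1$, we have $0<j<N$. Computed from $a$, the coefficient $r_j$ is a $k(a)$-linear combination of $1,p,q$ in which $q$ occurs. It is therefore a nonzero element of $k(a)[\beta^{\pm N}]$. Computed from $b$, it lies in $\beta^jk(a)[\beta^{\pm N}]$. This is impossible, because $\beta$ is transcendental over $k(a)$.
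\end{proof}

\begin{lem}
\label{dichotomy}
Let $K$ be large in terms of $D$. Every $(K,D)$-linkage of width three with $|T|\ge3$ has a tuple $(v,a,b,c)$ of one of the following kinds:
\begin{itemize}
\item[(i)] each of $a,b,c$ sends $X$ into a curve;
\item[(ii)] one nontrivial rotation about $v$ takes one of $a,b,c$ to another at every position.
\end{itemize}
\end{lem}

\begin{proof}
Take the generic tuple of a sequence of counterexamples, this time without replacing $X$ by a curve. Let $d_v,d_a,d_b$ be the transcendence degrees of $k(v),k(a),k(b)$ over $k$. Let $k(v,r)$ be the field generated by $v$ and the coefficients of $r$, and let $e$ be its transcendence degree over $k(v)$. It is contained in both $k(v,a)$ and $k(v,b)$, so Lemma \ref{generic} gives
\[
d_a+d_b\le\trdeg k(v,a,b)\le(d_v+e)+(d_a-e)+(d_b-e).
\]
Thus $e\le d_v$. Equivalently, the $L$-vector space $M=\{\delta r:\delta v=0\}$ has dimension at most $d_v$.

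Suppose first that $d_v=1$, so that the locus of $v$ is an irreducible curve $\Lambda$ over $k$ that is not a line. We claim that $a(x_1)$ lies on a curve defined over $k$. If not, there are derivations $\delta_1,\delta_2$ that preserve $k(a)$ and annihilate $v$, such that the vectors $\delta_ia(x_1)=\mathbf e_i$ form the standard basis. The functions $\delta_ir=2\langle a-v,\delta_ia\rangle$ lie in $M$, so they are linearly dependent over $L$. Choose $x\in X(k)$ with $a(x)\ne a(x_1)$ and with the vectors $\mathbf n_i=\delta_ia(x)$ independent. The polynomial
\[
Q(z)=\langle a(x_1)-z,\mathbf e_1\rangle\langle a(x)-z,\mathbf n_2\rangle-\langle a(x_1)-z,\mathbf e_2\rangle\langle a(x)-z,\mathbf n_1\rangle
\]
has coefficients in $k(a)$ and vanishes at $v$ and at $a(x_1)$.

If $Q$ were identically zero, then $\langle a(x_1)-z,\mathbf e_i\rangle$ would divide $\langle a(x)-z,\mathbf n_i\rangle$ for $i=1,2$. This would force $a(x)=a(x_1)$. So $Q\neq0$. Since $v$ is generic on $\Lambda$ over $k(a)$ and $\Lambda$ is not a line, the conic $Q=0$ is $\Lambda$. Thus $a(x_1)\in\Lambda$, which proves the claim.

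The claim holds for $b$ and $c$ as well. So, along the ultrafilter, the polygon $V\cup\{f(x_1):f\in F\}$ has $O(K)$ vertices and $\Omega(K^2)$ central circles with three vertices on a curve of bounded degree. This contradicts Lemma \ref{curve}.

Now suppose that $d_v=2$. For any $\xi\in L^2$, choose derivations with $\delta a=0$, $\delta'b=0$, and $\delta v=\delta'v=\xi$. Then $(\delta-\delta')r=2\langle b-a,\xi\rangle$ lies in $M$. Hence the coordinates of $b-a$, and likewise those of $c-a$, are linear combinations of two functions $m_1,m_2$ spanning $M$. Since $v$ is the circumcenter of the noncollinear triple $a,b,c$, each of $a-v$, $b-v$, and $c-v$ is a rational function of $(m_1,m_2)$ that is homogeneous of degree one.

If $m_1$ and $m_2$ are algebraically dependent over $L$, then $du_z\wedge dw_z=0$ on $X$ for each $z\in\{a,b,c\}$. This closed condition passes to the tuples of $H$ and gives (i).

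Otherwise put $\sigma=m_2/m_1$. For $z\in\{a,b,c\}$, the slope $\alpha_z=(u_z-p)/(w_z-q)$ lies in $L(\sigma)$. It is nonconstant because $z$ does not map into a line. By homogeneity, $z$ is then a dominant map to the plane. As $p$ and $q$ are algebraically independent over $k(z)$, the generic line through $v$ is a generic line over $k(z)$. By Bertini's theorem, the generic fiber of $\alpha_z$ is geometrically irreducible, which means that $L(\alpha_z)$ is algebraically closed in $L(X)$. Therefore $L(\alpha_z)=L(\sigma)$, and each $\alpha_z$ is a M\"obius function of $\sigma$.

By (\ref{radius}), $\alpha_a/\alpha_b=\rho^2$, where $\rho=(u_a-p)/(u_b-p)\in L(\sigma)$. A ratio of two M\"obius functions is a square only if they have the same unordered pair of zero and pole. So either $\alpha_a/\alpha_b$ or $\alpha_a\alpha_b$ is constant, and similarly for the other pairs. Among three slopes, some two must then have a constant ratio, say $\alpha_a$ and $\alpha_b$. Thus $u_a-p$ and $u_b-p$ are linearly dependent, and this closed condition passes to the tuples of $H$. At a position, $a$ and $b$ are distinct real points equidistant from $v$. The constant of proportionality therefore has modulus one and is not $1$, which gives (ii).

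In either case, \L o\'s's theorem transfers the conclusion to almost every linkage in the sequence. This is a contradiction.
\end{proof}

Suppose finally that, for some $\varepsilon>0$ and arbitrarily large $n$, a convex $n$-gon has $\varepsilon n^2$ central circles with at least three vertices. Choosing three vertices on each gives a system. Take $D$ from Lemma \ref{extract}, fix $K$ large enough for Lemmas \ref{extract} and \ref{dichotomy}, and let $\eta$ be the resulting constant. We obtain at least $\eta n$ linkages, each with a tuple of kind (i) or (ii).

If half of them have a tuple of kind (ii), then $\eta n/2$ distinct vertices are centers of nontrivial rotations carrying $\eta n$ vertices to vertices. This contradicts Proposition \ref{rotations}.

So half of them have a tuple of kind (i). The image closures of its three maps are irreducible curves, whose degrees are bounded in terms of $D$, and each contains at least $\eta n$ vertices. By B\'ezout's theorem, there are at most $2/\eta$ such curves when $n$ is large. Their union $\Gamma$ thus has bounded degree. Evaluating the chosen tuples at all positions gives $\eta^2n^2/2$ central circles with three vertices on $\Gamma$. This contradicts Lemma \ref{curve}. \qed

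\medskip

We close with two questions. Does Theorem \ref{three} hold with a bound $O(n^{2-c})$ for some $c>0$? And does Theorem \ref{main} extend to sets with no three points collinear, the other case raised in [11]? Our argument does not reach that case, since Lemma \ref{extract} depends on the diagonal property.

\end{document}
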